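\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}

\def\cG{{\cal G}}
\def\cO{{\cal O}}
\def\cL{{\cal L}}
\def\cV{{\cal V}}
\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}}
\def\proof{{\bf Proof. }}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tr}{\operatorname{tr}}
\parskip\medskipamount

\begin{document}
\title{\bf On finite generation and norm one groups of division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

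\begin{abstract}
Let $R$ be a finitely generated integral domain with field of fractions $F$.
Rapinchuk asked whether $\cG(R)$ lies in a finitely generated subgroup of
$\cG(F)$ for every reductive $F$--group $\cG$. The case he needed was the norm
one group $SL_{1,D}$ of a division algebra. Abramenko gave a negative answer for
$SL_2$ over certain polynomial rings. We show that if $R$ has Krull dimension at
least 3, then the answer is negative for $SL_{1,D}$, where $D$ is \emph{any}
quaternion algebra over $F$, once a suitable element of $R$ has been inverted.
This is a conjecture of Abramenko, up to the inversion, which cannot be avoided.
The proof rests on the fact that the limit set of the norm one group of a ring of
$2\times 2$ matrices is, apart from degenerate cases, a projective line over a
subfield. We also obtain negative answers for groups of rank one over polynomial
rings and for division algebras in every even degree.
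\end{abstract}

{\footnotesize {\bf Mathematics Subject Classification 2020:}
20H25, 20E08, 20G15; 16H10, 16U60.\\
{\bf Key words and phrases:} finitely generated domains, quaternion algebras,
anisotropic groups, Bruhat--Tits tree, limit set.}

\section{Introduction}

This paper deals with a question of A. Rapinchuk, recorded by P. Abramenko as
Question 1.1 in \cite{Ab1}.

\begin{question}\label{RP} \rm
Let $R$ be a finitely generated integral domain, $F$ its field of fractions and
$\cG$ a reductive $F$--group. Is $\cG(R)$ contained in some finitely generated
subgroup of $\cG(F)$?
\end{question}

Here $\cG(R)=\cG(F)\cap GL_\ell(R)$ for a fixed closed $F$--embedding
$\cG\subseteq GL_\ell$. The question arose from an attempt to carry the theorem of
\cite{RSS} on finite quotients of $D^*$, for a division algebra $D$, over to the
group of elements of reduced norm 1. So the case originally needed is the
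anisotropic group $\cG=SL_{1,D}$.

The answer is positive for $S$--arithmetic groups. Abramenko
\cite[Theorem 1.2]{Ab1} proved that it is negative for $\cG=SL_2$ and
$R=R_0[s,t]$ if $R_0$ has infinitely many non--associate primes. He conjectured
the same for every $R$ of Krull dimension at least 3, both for $SL_2$ and for
$SL_{1,D}$ with a quaternion algebra $D$, and he asked whether in the first case
it helps to enlarge $F$ \cite[Conjectures 5.1 and 5.7, Question 5.2]{Ab1}. His
method, which extends that of Bachmuth and Mochizuki \cite{BM}, has recently been
developed further in \cite{IS} and \cite{Ab2}. The latter paper announces that the
theorem for $SL_2$ can be generalized. All of these papers work with conjugates of
elementary matrices. The multiplicative group of a division algebra has no
unipotent element other than 1, and we know of no earlier negative answer to
Question~\ref{RP} for an anisotropic group.

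Our main theorem treats the split and the anisotropic forms of $SL_2$ together.
The \emph{Kronecker dimension} $\delta(K)$ of a field $K$ is its transcendence
degree over the prime field, increased by 1 in characteristic 0. Thus $\delta(F)$
is the Krull dimension of $R$. For a field $\Omega$ and a subring $\Lambda$ of
$M_2(\Omega)$ (always with the same 1), we set
$\Lambda^1:=\Lambda^*\cap SL_2(\Omega)$. The \emph{trace field} of a matrix group
is the field generated by the traces of its elements. The following is proved in
Section 4 (see Theorem~\ref{Main}).

\begin{theo}\label{main}
Let $\Omega$ be any field and $\Lambda$ any subring of $M_2(\Omega)$. Assume that
$\Lambda^1$ is Zariski dense in $SL_2$ and that its trace field has Kronecker
dimension at least 3. Then no finitely generated subgroup of $GL_2(\Omega)$
contains $\Lambda^1$, or even a non--central normal subgroup of $\Lambda^1$.
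\end{theo}

\begin{cor}\label{quat}
Let $R$ be a finitely generated integral domain of Krull dimension at least 3 with
field of fractions $F$, let $D$ be a quaternion algebra over $F$, and let
$\cG=SL_{1,D}$. Then there is $0\neq f\in R$ such that, for every field
$F'\supseteq F$, the group $\cG(R[1/f])$ lies in no finitely generated subgroup of
$\cG(F')$. For $\cG=SL_2$ in its standard representation one can take $f=1$.
\end{cor}

The last sentence contains Abramenko's theorem and settles Conjecture 5.1 and
Question 5.2 of \cite{Ab1}. The rest is his Conjecture 5.7, with a correction that
is necessary because $\cG(R)$ itself can be finite (Example~\ref{Hamilton}). For a
\emph{given} order in a quaternion division algebra, Theorem~\ref{main} and
Proposition~\ref{small} decide Question~\ref{RP} unless the trace field has
Kronecker dimension exactly 2. That case is not settled here.

The method also applies to groups of other types. The next statement is a special
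case of Theorem~\ref{General}.

\begin{theo}\label{constant}
Let $R_0$ be a finitely generated integral domain of Krull dimension at least 2
with field of fractions $K$, and let $\cG$ be a connected semisimple $K$--group.
\begin{itemize}
\item[(i)] If $\cG$ has $K$--rank one, then $\cG(R_0[t])$ lies in no finitely
generated subgroup of $\cG(K(t))$.
\item[(ii)] If $\cG$ is $K$--anisotropic and has rank one over a separable
quadratic extension of $K$, then the same holds for $\cG(R_0[t,1/f])$ with a
suitable $0\neq f\in R_0[t]$.
\end{itemize}
\end{theo}

Part (ii) applies to $SL_{1,D}$ whenever the central division algebra $D$ contains
a separable quadratic extension of its center. So Rapinchuk's question has a
negative answer for division algebras in every even degree
(Example~\ref{even}).

We argue as follows. For a suitable valuation of $F$, we let the groups act on the
Bruhat--Tits tree and compare their minimal invariant subtrees. The edges at a
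vertex are the rational points of a projective variety over the residue field. For
a finitely generated group, those in the minimal subtree are all integral over one
finitely generated ring. If the residue field has Kronecker dimension at least 2,
many edges are therefore missing. This half of the proof is a variant of the idea
in \cite{BM} and \cite{Ab1} that non--principal ideals of the residue ring give
new orbits of edges. A related use of subtrees occurs in
\cite[Lemmas 2.4 and 2.5]{Ab2}, and fractions like our $z_n$ below occur in
\cite{IS}.

The new half is to show that the minimal subtree of $\Lambda^1$ is large. For
$a,b\in SL_2$ without a common eigenvector, conjugation by $ab-ba$ inverts both
$a$ and $b$. This half--turn is familiar from Kleinian groups as J{\o}rgensen's
Lie product (see \cite{Fe}). We observe that for $a,b\in\Lambda^1$ it conjugates
a congruence subgroup of $\Lambda^1$ into $\Lambda^1$, and that this congruence
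subgroup contains the second derived group of $\langle a,b\rangle$. It follows
that the limit set of $\Lambda^1$ is invariant under so many half--turns that it
has to be a projective line over a subfield (Proposition~\ref{limit}).

Section 2 collects what we need about groups acting on trees, and Section 3
derives the obstruction for finitely generated groups. Theorem~\ref{main} and
Corollary~\ref{quat} are proved in Section 4, and Theorem~\ref{constant} in
Section 5. Section 6 lists cases which remain open.

\section{About minimal subtrees}

In this section a group $G$ acts, possibly with inversions, on a simplicial tree
$X$, which we identify with its geometric realization. Deleting an open edge
leaves two \emph{half--trees}. The sets of ends of half--trees form a basis for
the topology of the set $\partial X$ of ends. An element $h\in G$ is
\emph{hyperbolic} if it fixes no point of $X$. It then translates along a line,
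its axis, and fixes exactly two ends, the attracting end $h^+$ and the repelling
end $h^-$. For $H\leq G$ we write $X_H$ for the union of the axes of the
hyperbolic elements of $H$. Clearly $H\leq H'$ implies $X_H\subseteq X_{H'}$.

For the following see \cite[Chapter I, Section 6]{Se} and
\cite[Sections 2 and 3]{CM}.

\begin{fact}\label{trees}
Let $H$ be a subgroup of $G$.
\begin{itemize}
\item[(i)] If $H$ has no hyperbolic element and fixes no point of $X$, then it
fixes exactly one end.
\item[(ii)] If $H$ has a hyperbolic element, then $X_H$ is a subtree, and it is
contained in every nonempty connected $H$--invariant subset of $X$.
\item[(iii)] If $a,b\in G$ are hyperbolic and have no common fixed end, then
suitable powers of $a$ and $b$ generate a free group of rank 2 whose nontrivial
elements are all hyperbolic. In particular, every term of the derived series of
$\langle a,b\rangle$ contains a hyperbolic element.
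\end{itemize}
\end{fact}

The next three lemmas are standard as well. We include their short proofs.

\begin{lemma}\label{fg}
Let $\Gamma\leq G$ be finitely generated, and let $\Gamma_o$ be the stabilizer in
$\Gamma$ of a vertex $o$. Then the edges of $X_\Gamma$ containing $o$ lie in
finitely many $\Gamma_o$--orbits.
\end{lemma}

\proof Let $Y$ be the union of the geodesics from $o$ to its images under finitely
many generators of $\Gamma$. Then $\Gamma.Y$ is connected and hence contains
$X_\Gamma$. So the incident pairs (vertex, edge) of $X_\Gamma$ form finitely many
$\Gamma$--orbits. Two pairs $(o,e)$ and $(o,e')$ in the same $\Gamma$--orbit are in
the same $\Gamma_o$--orbit. \qed

\begin{lemma}\label{normal}
Let $N$ be a normal subgroup of $H\leq G$.
\begin{itemize}
\item[(i)] If $N$ contains a hyperbolic element, then $X_N=X_H$, and
$x.X_H\subseteq X_H$ for every $x\in G$ with $xNx^{-1}\leq H$.
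\item[(ii)] If $N$ contains no hyperbolic element and $H$ fixes no end, then $N$
fixes $X_H$ pointwise.
\end{itemize}
\end{lemma}

\proof (i) The subtree $X_N\subseteq X_H$ is $H$--invariant, so it equals $X_H$.
Therefore $x.X_H=x.X_N=X_{xNx^{-1}}\subseteq X_H$.

(ii) If $N$ had no fixed point, its unique fixed end would be fixed by $H$. So the
fixed point set of $N$ is nonempty. It is connected and $H$--invariant, and hence
contains $X_H$. \qed

We call $\partial X_H\subseteq\partial X$ the \emph{limit set} of $H$. Like the
set of ends of any subtree, it is closed.

\begin{lemma}\label{dense}
Assume that $H$ contains a hyperbolic element and has no finite orbit on
$\partial X$. Then the pairs $(h^+,h^-)$ with $h\in H$ hyperbolic are dense in
$\partial X_H\times\partial X_H$.
\end{lemma}

\proof Every edge of $X_H$ lies on an axis, so the ends $h^+$ are dense in
$\partial X_H$. The set $\partial X_H$ is infinite, and $h^n.\xi\to h^+$ for
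$\xi\neq h^{\pm}$, so no $h^+$ is isolated in it. It therefore suffices to
approximate pairs $(g^+,h^+)$ with $g^+\neq h^+$.

Let $U$ and $V$ be arbitrarily small disjoint half--trees with
$g^+\in\partial U$ and $h^+\in\partial V$, and let $V'$ be the half--tree opposite
to $V$. We may assume $U\neq V'$. Choose $c\in H$ with $c.h^-\neq g^-$, and a
half--tree $W$ with $h^-\in\partial W$ and $g^-\notin\partial(c.W)$. For large $n$
we have $h^{-n}.V'\subseteq W$ and $g^nc.W\subseteq U$. So $g^nch^{-n}$ maps $V'$
into the strictly smaller half--tree $U$. Such an element is hyperbolic, with
attracting end in $\partial U$ and repelling end in $\partial V$. \qed

\section{Finitely generated subgroups of rank one groups}

Let $F$ be a finitely generated field. A discrete valuation $v$ of $F$ is
\emph{divisorial} if its valuation ring is a localization $A_\fp$ of a finitely
generated subring $A$ of $F$. We fix such a $v$ and denote by $F_v$ the completion
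of $F$, by $\cO$ the valuation ring of $F_v$, by $\pi\in F$ a uniformizer and by
$\kappa$ the residue field. Overlining means reduction modulo $\pi$. Since $\fp$
has height one, $\delta(\kappa)=\delta(F)-1$.

We begin with two lemmas from commutative algebra.

\begin{lemma}\label{residue}
If $S$ is a finitely generated subring of $F$, then the image of $S\cap\cO$ in
$\kappa$ is contained in a finitely generated subring of $\kappa$.
\end{lemma}

\proof Any finite subset of $A_\fp$ lies in $A[1/f]$ for some
$f\in A\setminus\fp$. Replacing $A$ with such a ring, we may assume that
$\pi\in A$, $\fp=\pi A$ and $S\subseteq A[1/\pi]$. If $a\in A$, $n>0$ and
$a/\pi^n\in\cO$, then $a\in\fp=\pi A$. By induction, $A[1/\pi]\cap\cO=A$. So the
image in question lies in $A/\fp$. \qed

We call a pair $(u_1,u_2)$ of elements of $\kappa$ \emph{admissible} if either
\begin{itemize}
\item $\kappa$ has characteristic $p>0$, and $u_1,u_2$ are algebraically
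independent over $\FF_p$, or
\item $\kappa$ has characteristic 0, $u_1=2$, and $u_2$ is transcendental over
$\QQ$.
\end{itemize}
Such a pair exists if and only if $\delta(F)\geq 3$. For the rest of this section
we fix one, and we set
$$z_n:=\frac{u_1^n-1}{u_2^n-1}\in\kappa^*\qquad(n\geq 1).$$
For a subring $B$ of $\kappa$, we regard the set $\PP^m(B)$ of morphisms
${\rm Spec}\,B\to\PP^m$ as a subset of $\PP^m(\kappa)$.

\begin{lemma}\label{base}
Let $B\subseteq\kappa$ be a finitely generated ring and $\varphi:\PP^1\to\PP^m$ a
non--constant $\kappa$--morphism. Then $\varphi(z_n)\notin\PP^m(B)$ for infinitely
many $n$.
\end{lemma}

\proof Write $\varphi=(\varphi_0:\ldots:\varphi_m)$ with forms
$\varphi_i\in\kappa[Y_1,Y_2]$ of the same positive degree and without a common
factor. The ideal which they generate contains powers of $Y_1$ and $Y_2$. We are
free to enlarge $B$. So we may assume that the $\varphi_i$ lie in $B[Y_1,Y_2]$,
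that the last statement holds in this ring, and that $u_1,u_2\in B^*$. By generic
freeness \cite[Theorem 24.1]{Ma}, we may also assume that $B$ is flat over the ring
$B_0$ generated by $u_1$ and $u_2$. This is the polynomial ring $\FF_p[u_1,u_2]$ or
$\ZZ[u_2]$.

Let $\fm$ be a maximal ideal of $B$. The field $B/\fm$ is finite. Let $n$ be any
positive multiple of $|B/\fm|-1$, so that $y_i:=u_i^n-1\in\fm$ for $i=1,2$. We have
$y_1\neq 0$, and the monic polynomial $y_2$ is not a zero divisor in $B_0/y_1B_0$.
By flatness, $y_1,y_2$ is a regular sequence in $B_\fm$. The ideal $I$ of $B_\fm$
generated by the $\varphi_i(y_1,y_2)$ is proper and contains powers of $y_1$ and
$y_2$. So its height is at least 2.

If $\varphi(z_n)$ were in $\PP^m(B_\fm)$, it would have homogeneous coordinates in
$B_\fm$, one of them equal to 1. The corresponding $\varphi_i(y_1,y_2)$ would then
generate $I$, contrary to Krull's principal ideal theorem. \qed

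Now let $\cG\subseteq SL_\ell$ be a connected semisimple $F$--group.

{\bf Assumption (A):} $\cG$ has $F_v$--rank one. Moreover, $\kappa$ has
characteristic 0, or $\cG$ splits over an unramified extension of $F_v$.

The second sentence ensures that Bruhat--Tits theory applies in its usual form. We
need the following statements, for which we refer to
\cite[Sections 4.6 and 5.1]{BT}; see also \cite[Sections 2 and 3]{Ti}.

\begin{fact}\label{BTtree}
Under Assumption (A), $\cG(F_v)$ acts on its Bruhat--Tits tree $X$. Let $\lambda$
be an $F_v$--isomorphism from $\Gm$ onto a maximal $F_v$--split torus of $\cG$.
\begin{itemize}
\item[(i)] A subgroup of $\cG(F_v)$ fixes a point of $X$ if and only if it is
bounded. The ends of $X$ correspond equivariantly to the proper parabolic
$F_v$--subgroups of $\cG$.
\item[(ii)] Exactly two of these parabolic subgroups contain the image of
$\lambda$. The line $X_\lambda$ joining them is fixed pointwise by $\lambda(z)$ if
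$v(z)=0$. If $v(z)\neq0$, then $\lambda(z)$ is hyperbolic with axis $X_\lambda$.
\item[(iii)] The stabilizer of a vertex $o\in X_\lambda$ is $\cG_o(\cO)$ for a
smooth affine $\cO$--group scheme $\cG_o$ with generic fiber $\cG_{F_v}$, and
$\lambda$ extends to a homomorphism $\Gm\to\cG_o$. The special fiber
$\overline{\cG}_o$ acts on the projective $\kappa$--variety $\cV$ of proper
parabolic subgroups of the reductive quotient of its identity component. The edges
containing $o$ correspond $\cG_o(\cO)$--equivariantly to the points of
$\cV(\kappa)$. Only the two edges in $X_\lambda$ are fixed by the torus
$\overline\lambda(\Gm)$.
\end{itemize}
\end{fact}

Section 4 only uses $\cG=PGL_2$, where all this is elementary
\cite[Chapter II, Section 1]{Se}. There $\partial X$ is $\PP^1(F_v)$ with its
valuation topology, $o$ is the class of a lattice $M$, $\cG_o=PGL(M)$ and
$\cV=\PP(M/\pi M)$.

\begin{prop}\label{obstruction}
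Let Assumption (A) be satisfied, let $o$ be a vertex of $X_\lambda$, and let $e$ be
an edge which contains $o$ and does not lie in $X_\lambda$. If $\Gamma\leq\cG(F)$
is finitely generated, then for infinitely many $n$ the edge
$\overline\lambda(z_n).e$ does not lie in $X_\Gamma$.
\end{prop}

\proof Embed $\cG_o$ as a closed subscheme into an affine space ${\mathbb A}^q$
over $\cO$. The coordinate functions $f_1,\ldots,f_q$ are polynomials over $F_v$ in
the matrix entries. The group $\cG_o(\cO)$ is bounded, and $F$ is dense in $F_v$.
So there are polynomials $f_i'$ over $F$ with $f_i'(g)\equiv f_i(g)$ modulo
$\pi\cO$ for all $g\in\cG_o(\cO)$. The coefficients of the $f_i'$ and the entries of
all elements of $\Gamma$ lie in one finitely generated subring $S$ of $F$, and then
$f_i'(\Gamma_o)\subseteq S\cap\cO$. By Lemma~\ref{residue}, the image of $\Gamma_o$
in $\overline{\cG}_o(\kappa)\subseteq\kappa^q$ is contained in $B^q$ for a finitely
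generated subring $B$ of $\kappa$.

Embed $\cV$ into some $\PP^m$. By Lemma~\ref{fg}, the edges of $X_\Gamma$ at $o$
lie in the $\Gamma_o$--orbits of finitely many points $e_j\in\cV(\kappa)$. After
enlarging $B$, the scheme $\overline{\cG}_o$ comes from a closed subscheme $Z$ of
${\mathbb A}^q_B$, and the finitely many orbit maps $g\mapsto g.e_j$ come from
$B$--morphisms $Z\to\PP^m_B$. The image of $\Gamma_o$ lies in
$B^q\cap Z(\kappa)=Z(B)$. Hence every edge of $X_\Gamma$ at $o$ belongs to
$\PP^m(B)$.

By Fact~\ref{BTtree}(iii), the map $z\mapsto\overline\lambda(z).e$ is not constant.
It extends to a morphism $\PP^1\to\PP^m$, and Lemma~\ref{base} gives the claim.
\qed

\section{Non--finite generation of groups containing $\Lambda^1$}

The following computation takes over the role which elementary matrices play in
the split case.

\begin{lemma}\label{halfturn}
Let $\Lambda$ be a subring of $M_2(\Omega)$, let $a,b\in\Lambda^1$, and assume that
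$x:=ab-ba$ lies in $GL_2(\Omega)$.
\begin{itemize}
\item[(i)] $xax^{-1}=a^{-1}$ and $xbx^{-1}=b^{-1}$.
\item[(ii)] There is a normal subgroup $N$ of $\Lambda^1$ which contains the second
derived group of $\langle a,b\rangle$ and satisfies $xNx^{-1}\leq\Lambda^1$.
\end{itemize}
\end{lemma}

\proof (i) The matrices $x$, $xa$ and $xb$ have trace 0. Applying the
anti--automorphism $y\mapsto\tr(y)-y$ to $xa$, we get $-xa=-a^{-1}x$. The same
holds for $b$.

(ii) Since $\tr(x)=0$, the element $d:=x^2$ of $\Lambda$ is a nonzero scalar. Let
$N$ be the kernel of $\Lambda^1\to(\Lambda/d\Lambda)^*$. For $g=1+dy\in N$ with
$y\in\Lambda$ we obtain
$$xgx^{-1}=1+xy\,(dx^{-1})=1+xyx\in\Lambda.$$
This also applies to $g^{-1}$, so $xgx^{-1}\in\Lambda^1$.

Let $\Lambda_0\subseteq\Lambda$ be the subring generated by $a^{\pm1}$ and
$b^{\pm1}$. It contains $x$, and by (i) it is normalized by $x$. Hence
$J:=x\Lambda_0=\Lambda_0x$ is a two--sided ideal of $\Lambda_0$ with
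$J^2=d\Lambda_0$. As $a$ and $b$ commute modulo $J$, the derived group of
$\langle a,b\rangle$ lies in $1+J$. Any two elements of $1+J$ commute modulo $J^2$.
So the second derived group lies in $1+d\Lambda_0$, and hence in $N$. \qed

We can now determine the limit set of $\Lambda^1$. This is the main step of the
proof.

\begin{prop}\label{limit}
Let $k$ be a complete discretely valued field, $X$ the Bruhat--Tits tree of
$PGL_2(k)$, $\Lambda$ a subring of $M_2(k)$ and $H=\Lambda^1$. Assume that $H$
contains a hyperbolic element and has no finite orbit on $\PP^1(k)$. Then
$$\partial X_H=c.\PP^1(k_0)$$
for some $c\in PGL_2(k)$ and some subfield $k_0$ of $k$ which contains $\tr(h)^2$
for all $h\in H$.
\end{prop}

\proof Put $\cL=\partial X_H$. For points $p,p',q,q'\in\PP^1(k)$ with $p\neq p'$
and $q,q'\notin\{p,p'\}$, let $\iota(p,p',q,q')$ be the element of $PGL_2(k)$ which
maps the triple $(p,p',q)$ to $(p',p,q')$. We allow $q=q'$. This element depends
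continuously on the four points.

{\bf Claim: If $p,p',q,q'\in\cL$, then $\iota(p,p',q,q').\cL\subseteq\cL$.}
The conditions imposed on the four points are open, and $\cL$ is closed. By
Lemma~\ref{dense} we may therefore assume that $(p,p',q,q')=(a^+,a^-,b^+,b^-)$ with
hyperbolic elements $a,b\in H$. These have no common fixed end. Choose a basis in
which $a={\rm diag}(\alpha,\alpha^{-1})$, and write $b=(b_{ij})$. Then
$b_{12}b_{21}\neq0$, and $x=ab-ba$ has determinant
$(\alpha-\alpha^{-1})^2b_{12}b_{21}\neq 0$. By Lemma~\ref{halfturn}(i), $x$
interchanges $a^+$ with $a^-$ and $b^+$ with $b^-$. So $x$ represents
$\iota(p,p',q,q')$. The group $N$ of Lemma~\ref{halfturn}(ii) contains a hyperbolic
element by Fact~\ref{trees}(iii). Now Lemma~\ref{normal}(i) yields
$x.X_H\subseteq X_H$, which proves the claim.

The set $\cL$ is infinite. Choose $c$ such that $c^{-1}.\cL$ contains $0$, $1$ and
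$\infty$, and put $k_0:=c^{-1}.\cL\setminus\{\infty\}$. The claim also holds for
$c^{-1}.\cL$. Hence, for all nonzero $\alpha,\beta\in k_0$, the maps
$$\iota(0,\infty,\alpha,\beta):z\mapsto\alpha\beta/z\qquad{\rm and}\qquad
\iota(0,\alpha,\infty,\infty):z\mapsto\alpha-z$$
send $k_0\cup\{\infty\}$ into itself. The first shows that $k_0\setminus\{0\}$ is a
subgroup of $k^*$. The second shows that $\alpha-z\in k_0$ for all $z\in k_0$.
Taking $\alpha\neq 0,1$, we get $-1=(\alpha-1)/(1-\alpha)\in k_0$. So $k_0$ is a
field.

Finally, for $h\in H$ the transformation $c^{-1}hc$ maps $0,1,\infty$ into
$\PP^1(k_0)$ and thus lies in $PGL_2(k_0)$. Therefore
$\tr(h)^2=\tr(h)^2/\det(h)\in k_0$. \qed

Let us call a subgroup of $SL_2(\Omega)$ \emph{big} if it is Zariski dense and its
trace field has Kronecker dimension at least 3. Recall that a subgroup of
$SL_2(\Omega)$ is Zariski dense if and only if it has no finite orbit on the
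projective line over an algebraic closure of $\Omega$.

\begin{lemma}\label{big}
Every big group has a finitely generated big subgroup.
\end{lemma}

\proof Choose finitely many elements whose traces generate a field of Kronecker
dimension at least 3. One of them has transcendental trace, so its two eigenlines
are its only periodic points on the projective line. For each of the three nonempty
sets of these eigenlines, add an element of the group which does not preserve that
set. \qed

We now prove Theorem~\ref{main}.

\begin{theo}\label{Main}
Let $\Lambda$ be a subring of $M_2(\Omega)$ such that $\Lambda^1$ is big, and let
$N$ be a non--central normal subgroup of $\Lambda^1$. Then no group $\Gamma$ with
$N\leq\Gamma\leq GL_2(\Omega)$ is finitely generated.
\end{theo}

\proof Suppose that $\Gamma$ is finitely generated. By Lemma~\ref{big} there is a
finitely generated subfield $F$ of $\Omega$ such that $GL_2(F)$ contains both
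$\Gamma$ and a big subgroup of $\Lambda^1$. Replacing $\Lambda$ with
$\Lambda\cap M_2(F)$, we may assume that $\Omega=F$. Put $H=\Lambda^1$.

We first choose the valuation. In positive characteristic there are three
algebraically independent elements $s_1,s_2,t$ of the form $\tr(h)^2$ with
$h\in H$. In characteristic 0 there are two such elements $s_2,t$, and we put
$s_1=2$. Extend these independent elements to a transcendence basis of $F$ over the
prime field. Let $A_0$ be the polynomial ring over $\FF_p$, respectively $\ZZ$, in
$t^{-1}$ and the members of this basis other than $t$. The integral closure $A$ of
$A_0$ in $F$ is a finite $A_0$--module, since $A_0$ is a Nagata ring. A prime ideal
of $A$ lying over $t^{-1}A_0$ has height one and defines a divisorial valuation $v$
of $F$. We have $v(t)<0$, and the residues $u_1,u_2$ of $s_1,s_2$ form an
admissible pair.

Let $X$ be the tree of $PGL_2(F_v)$. An element $h\in H$ with $\tr(h)^2=t$ has
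eigenvalues of nonzero valuation and is hyperbolic. So Proposition~\ref{limit}
gives $\partial X_H=c.\PP^1(k_0)$ with a field $k_0$ containing $s_1$ and $s_2$.
Set
$$\lambda(z):=c\,{\rm diag}(z,1)\,c^{-1},\qquad o:=c.[\cO^2],\qquad
w_n:=\frac{s_1^n-1}{s_2^n-1}\in k_0\cap\cO^*,$$
and let $e$ be the first edge of the ray from $o$ to the end $c.1$. Then $o$ lies
in $X_\lambda$, and $e$ does not. The line joining $c.\infty$ and $c.w_n$ lies in
$X_H$, and it contains the edge $\lambda(w_n).e=\overline\lambda(z_n).e$.

A non--central element fixes at most two ends, so $N$ does not fix $X_H$ pointwise.
By Lemma~\ref{normal}, $N$ contains a hyperbolic element, and
$X_H=X_N\subseteq X_\Gamma$. Hence $\overline\lambda(z_n).e$ lies in $X_\Gamma$ for
all $n$. This contradicts Proposition~\ref{obstruction}, applied to the image of
$\Gamma$ in $PGL_2(F)$. \qed

{\bf Proof of Corollary~\ref{quat}.} For $SL_2$ we take $\Lambda=M_2(R)$. The group
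$SL_2(R)$ is Zariski dense and has trace field $F$, so Theorem~\ref{Main} applies.

In general we embed $D$ into the $2\times2$ matrices over an algebraic closure of
$F$ and show first that $\cG(F)$ is big. It is Zariski dense by
\cite[Corollary 18.3]{Bo}. Let $K$ be its trace field and $r\in F$. If the
characteristic is not 2, choose $y\in D$ of trace 0 with $y^2=\alpha\in F^*$. Unless
$r^2=\alpha$, the element $(r+y)(r-y)^{-1}$ lies in $\cG(F)$ and has trace
$2+4\alpha/(r^2-\alpha)$. So $r^2/\alpha\in K$ for all $r$, and hence $r^2\in K$.
In characteristic 2, choose $y\in D$ of trace 1, and let $\alpha$ be its norm.
Unless $r^2+r+\alpha=0$, the element $(r+y)(r+1+y)^{-1}$ lies in $\cG(F)$ and has
trace $1/(r^2+r+\alpha)$. So $r^2+r+\alpha\in K$ for all $r$, and hence
$r^2+r\in K$. In both cases $F$ is algebraic over $K$, and
$\delta(K)=\delta(F)\geq3$.

Fix an $F$--basis of $D$ containing 1, and let $\Lambda$ be its span over $R[1/f]$.
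We choose $f$ such that $R[1/f]$ contains the structure constants of $D$ and the
coefficients of polynomials defining the embedding $\cG\to GL_\ell$. Then $\Lambda$
is a ring, and $\Lambda^1\leq\cG(R[1/f])$. By Lemma~\ref{big} we can also arrange
that $\Lambda^1$ is big. Now apply Theorem~\ref{Main}, with $\Omega$ an algebraic
closure of $F'$. \qed

\begin{example}\label{Hamilton} \rm
Let $R=\ZZ[s,t]$, let $D$ be the algebra of Hamilton quaternions over $\QQ(s,t)$,
and embed $\cG=SL_{1,D}$ into $GL_4$ by means of the basis $1,i,j,ij$. Real
polynomials whose squares add up to 1 are bounded and hence constant. So $\cG(R)$
is the quaternion group of order 8, and \cite[Conjecture 5.7]{Ab1} fails if taken
literally. Now put $f=(1+s^2)(1+t^2)$. Then $\cG(R[1/f])$ contains
$(s+i)(s-i)^{-1}$ and $(t+j)(t-j)^{-1}$. These elements have algebraically
independent traces and no common eigenline, so they generate a big group. Hence
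$\cG(R[1/f])$ lies in no finitely generated subgroup of $D^*$.
\end{example}

We add a partial converse of Theorem~\ref{Main}, which follows from classical
results.

\begin{prop}\label{small}
Let $R$ be a finitely generated integral domain with field of fractions $F$, let
$D$ be a quaternion division algebra over $F$, and let $\Lambda\subseteq D$ be an
$R$--subalgebra which is a finite $R$--module. If $\Lambda^1$ is not Zariski dense,
or if its trace field $K$ satisfies $\delta(K)\leq1$, then $\Lambda^1$ lies in a
finitely generated subgroup of $SL_{1,D}(F)$.
\end{prop}

\proof If $\Lambda^1$ is not Zariski dense, a subgroup $H$ of finite index is
triangular over an algebraic closure of $F$. Commutators in $H$ are unipotent and
hence trivial. So $R[H]\subseteq\Lambda$ is a finitely generated integral domain.
Its group of units is finitely generated \cite[Chapter 2, Section 7]{La}, and hence
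so are $H$ and $\Lambda^1$.

Otherwise $\Lambda^1$ contains an $F$--basis $g_1,\ldots,g_4$ of $D$. The
coordinates of $g\in\Lambda^1$ are obtained from the traces $\tr(gg_i)$ by applying
the inverse of the matrix $(\tr(g_ig_j))$. So $\sum Kg_i$ is a quaternion algebra
over $K$ containing $\Lambda^1$. In particular $K$ is infinite, and hence a global
field. All traces of elements of $\Lambda$ lie in a finitely generated subring $S$
of $F$. By generic freeness we may enlarge $S$ so that it is a free module over the
ring $\cO_\Sigma$ of $\Sigma$--integers of $K$, for a finite set $\Sigma$ of places.
Then $S\cap K=\cO_\Sigma$. After enlarging $\Sigma$, the group $\Lambda^1$ therefore
lies in the norm one group of the order $\sum\cO_\Sigma g_i$. For large $\Sigma$
this $\Sigma$--arithmetic group is finitely generated (see
\cite[Theorem 5.11]{PR} and \cite{Be}). \qed

\section{Non--finite generation of groups between $\cG(R)$ and $\cG(F)$}

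For other groups we do not determine the limit set, but only find enough elements
of a torus which preserve it. The facts about parabolic subgroups used below can be
found in \cite[Sections 20 and 21]{Bo}.

\begin{theo}\label{General}
Let $F$ be a finitely generated field with $\delta(F)\geq3$, $v$ a divisorial
valuation of $F$, and $\cG$ a connected semisimple $F$--group satisfying
Assumption (A).
\begin{itemize}
\item[(i)] If $\cG$ is $F$--isotropic and $R\not\subseteq\cO$ is a ring with field
of fractions $F$, then $\cG(R)$ lies in no finitely generated subgroup of $\cG(F)$.
\item[(ii)] If $\cG$ is $F$--anisotropic, but isotropic over a separable quadratic
extension $L\subseteq F_v$ of $F$, then the same conclusion holds for some finitely
generated subring $R$ of $F$, and hence for all subrings containing it.
\end{itemize}
\end{theo}

\proof Fix an admissible pair $(u_1,u_2)$ in $\kappa$, and write $H=\cG(R)$. In both
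cases we shall find $\lambda$ as in Fact~\ref{BTtree} with the following
properties.
\begin{itemize}
\item[(1)] $X_H$ properly contains $X_\lambda$.
\item[(2)] For all large $n$ there is $w_n\in\cO^*$ with residue $z_n$ such that
$\lambda(w_n).X_H\subseteq X_H$.
\end{itemize}
This suffices. By (1), the tree $X_H$ contains an edge $e$ with exactly one vertex
in $X_\lambda$. By (2), it contains $\overline\lambda(z_n).e$ for all large $n$. So
Proposition~\ref{obstruction} shows that no finitely generated subgroup of $\cG(F)$
contains $H$.

{\bf First Case: $\cG$ is $F$--isotropic.} We choose $\lambda$ defined over $F$. The
ends of $X_\lambda$ are parabolic $F$--subgroups $P^+$ and $P^-$. Their unipotent
radicals are $F$--split, so there are closed $F$--embeddings
$\epsilon^\pm:{\mathbb G}_a\to P^\pm$. For $0\neq d\in R$, let $H(d)$ be the kernel
of $H\to GL_\ell(R/dR)$. The entries of $\epsilon^\pm(z)-1$ are polynomials in $z$
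without constant term. Hence there is $0\neq r\in R$ such that the groups
$U^\pm:=\epsilon^\pm(rR)$ lie in $H(d)$.

These two groups are unbounded because $R\not\subseteq\cO$. They contain no
hyperbolic element, since a unipotent matrix generates a bounded group. By
Fact~\ref{trees}(i), $P^\pm$ is the only end fixed by $U^\pm$. So $H(d)$ fixes
neither a point nor an end, and it must contain a hyperbolic element.

For every $x\in\cG(F)$ there is $d\neq0$ with $xH(d)x^{-1}\leq H$. By
Lemma~\ref{normal}(i), $X_H$ is invariant under $\cG(F)$. This gives (2). It also
shows that $X_H$ contains the axis $X_\lambda$ of $\lambda(\pi)$. The group $U^+$
fixes just one end of $X_\lambda$ and so does not preserve this line. This gives
(1).

{\bf Second Case: $\cG$ is $F$--anisotropic.} Let $\sigma$ generate the Galois group
of $L/F$, and let $L^1$ be the group of elements of norm 1. Since
$L\subseteq F_v$, the valuations $v$ and $v\circ\sigma$ of $L$ are distinct. Applying
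weak approximation to $y$ in $y/\sigma(y)$, we see that $L^1$ contains elements of
nonzero valuation, and elements of $\cO^*$ with any prescribed nonzero residue.

The $L$--rank of $\cG$ is one. Let $P$ be a proper parabolic $L$--subgroup. It is
not defined over $F$, so $P$ and $\sigma P$ are distinct and hence opposite. The
Levi subgroup $P\cap\sigma P$ has a unique maximal $L$--split torus $T_P$, which
lies in the solvable radical of $P$. This one--dimensional torus is
$\sigma$--stable, so it is defined over $F$, and it is $F$--anisotropic. Any
$L$--isomorphism $\Gm\to T_P$ therefore maps $L^1$ onto $T_P(F)$. In particular,
$T_P(F)$ contains hyperbolic elements, and their fixed ends are $P$ and $\sigma P$.

Fix a proper parabolic $L$--subgroup $P_0$ and an $L$--isomorphism
$\lambda:\Gm\to T_{P_0}$. Choose another one, $P\neq P_0,\sigma P_0$, and an element
$c\in L$ with $v(c-1)>0$ and $v(\sigma c)>0$. Put
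$$Q:=\lambda(c)P\lambda(c)^{-1}.$$
Choose hyperbolic elements $h\in T_{P_0}(F)$, $a\in T_Q(F)$ and $b\in T_P(F)$. Both
$a$ and $\lambda(c)b\lambda(c)^{-1}$ lie in the radical of $Q$. Hence
$$(*)\qquad\langle a,\ \lambda(c)b\lambda(c)^{-1}\rangle\ \mbox{ is solvable.}$$
Finally choose $y_1,y_2\in L^1\cap\cO^*$ with residues $u_1,u_2$. The entries of
$\lambda(z)$ are Laurent polynomials in $z$. Let $R'$ be a finitely generated
$\sigma$--stable subring of $L$ which contains their coefficients, the entries of
$h,a,b$, and the elements $c^{\pm1},y_1^{\pm1},y_2^{\pm1}$. The ring of invariants
$R:=R'\cap F$ is finitely generated, and $H=\cG(F)\cap GL_\ell(R')$. Since $H$
contains $h$ and $b$, (1) holds.

We turn to (2). Neither $P$ nor $\sigma P$ contains $T_{P_0}$, so their stabilizers
in this torus are finite. Hence there are only finitely many $y\in L^*$ for which
$a$ and $\lambda(y)b\lambda(y)^{-1}$ have a common fixed end. Let $y=y_i^n$, where
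$i\in\{1,2\}$ and $n$ is so large that this does not happen. Set
$$W:=\langle a,\ \lambda(y)b\lambda(y)^{-1}\rangle\leq H,\qquad\eta:=y-c,\qquad
d:=\eta\,\sigma(\eta).$$
The residues of $\eta$ and of $\sigma(\eta)=y^{-1}-\sigma(c)$ are $u_i^n-1$ and
$u_i^{-n}$. In particular, $d\neq0$.

We have $\lambda(y)\equiv\lambda(c)$ modulo $\eta R'$. By $(*)$, the image of $W$ in
$GL_\ell(R'/\eta R')$ is solvable. Since $\sigma$ fixes $W$ elementwise, the same is
true modulo $\sigma(\eta)R'$, and hence modulo $I:=\eta R'\cap\sigma(\eta)R'$. Now
$I^2\subseteq dR'\subseteq I$. So for every $m\geq1$ the kernel of
$GL_\ell(R'/d^mR')\to GL_\ell(R'/I)$ is nilpotent, and the image of $W$ in
$GL_\ell(R'/d^mR')$ is solvable. The kernel $N_m$ of $H\to GL_\ell(R'/d^mR')$ thus
contains a term of the derived series of $W$. By Fact~\ref{trees}(iii), it contains
a hyperbolic element.

The element $w:=y^{-1}\eta/\sigma(\eta)$ lies in $L^1$, is a unit of $R'[1/d]$ and
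has residue $u_i^n-1$. So $x:=\lambda(w)$ belongs to
$\cG(F)\cap GL_\ell(R'[1/d])$. For large $m$, both $xN_mx^{-1}$ and $x^{-1}N_mx$ are
therefore contained in $H$. Lemma~\ref{normal}(i) gives $\lambda(w).X_H=X_H$. The
quotient of the elements $w$ obtained for $i=1$ and $i=2$ is the $w_n$ required in
(2). \qed

{\bf Proof of Theorem~\ref{constant}.} Put $F=K(t)$. In (i), let $v$ be the degree
valuation, so that $F_v=K((1/t))$ and $t\notin\cO$. In (ii), let $K'$ be the given
quadratic extension and $v$ the valuation belonging to the minimal polynomial of a
generator of $K'/K$. Then $F_v$ is $K$--isomorphic to $K'((\pi))$ and contains
$L=K'(t)$. Both valuations are divisorial. The rank of a semisimple group over a
field does not change on passing to the field of rational functions or of Laurent
series. Moreover, $\cG$ splits over a finite separable extension of $K$, and hence
over an unramified extension of $F_v$. So Theorem~\ref{General} applies. In (ii) it
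remains to note that every finitely generated subring of $F$ lies in some
$R_0[t,1/f]$. \qed

\begin{example}\label{even} \rm
Theorem~\ref{constant}(i) applies to $SO(n,1)$ over $\ZZ[s,t]$ for all $n\geq2$,
and to $SL_{2,C}$ for every central division algebra $C$ over $K$.

Let $D$ be a central division algebra over $K$ which contains a separable quadratic
extension $K'$ of $K$. Then $D\otimes_KK'\cong M_2(C)$, where the division algebra
$C$ is the centralizer of $K'$ in $D$. So $SL_{1,D}$ has rank one over $K'$, and
Theorem~\ref{constant}(ii) applies. In particular, let $D_0$ be any central division
algebra of even degree over a global field $K_0$. It is cyclic and hence contains a
separable quadratic extension of $K_0$. Taking $K=K_0(s)$, we see that
Question~\ref{RP} has a negative answer for $SL_{1,D_0}$ over all sufficiently large
finitely generated subrings of $K_0(s,t)$.
\end{example}

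\section{Some problems}

Our obstruction needs a residue field of Kronecker dimension at least 2, so it says
nothing about the following case.

\begin{question} \rm
Does Question~\ref{RP} have a positive answer for all forms of $SL_2$ if $R$ has
Krull dimension 2?
\end{question}

According to \cite{Ab2}, forthcoming work of Abramenko and Bux shows that
$SL_2(\ZZ[t,t^{-1}])$ is generated by elementary matrices. This group is then
finitely generated, so that the bound 3 in Theorem~\ref{main} cannot be lowered. A
positive answer for $SL_2$ in general would imply that the image of $SL_2(R)$ in
$SK_1(R[1/f])$ is trivial for some $f\neq0$ (see \cite[Lemma 4.3]{Ab1}). This
relates the problem to Bass's question on the finite generation of $K_1$.

\begin{question} \rm
Let $F$ be a finitely generated field with $\delta(F)\geq3$ and $D\neq F$ a central
division algebra over $F$. Is there always a finitely generated subring $R$ of $F$
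such that $SL_{1,D}(R)$ lies in no finitely generated subgroup of $SL_{1,D}(F)$?
\end{question}

We have shown this for all $D$ of degree 2 and for the algebras of even degree
covered by Theorem~\ref{General}. If the degree is odd, then $SL_{1,D}$ has rank one
over no extension of $F$. So there is no Bruhat--Tits tree to work with, and we do
not know the answer for any such $D$.

\end{document}
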